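\documentclass{amsart}
\usepackage{amsfonts,amssymb,tikz}

\title[Planar sandpiles and undecidability]{Planar sandpiles can have undecidable halting problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{abstract}
Cairns showed that three halting problems for the abelian sandpile are undecidable on $\Z^3$, and conjectured that halting becomes decidable in the plane, where wires cannot cross. We show that planarity alone does not make a sandpile predictable. On the ordinary square lattice, all three problems are undecidable for piecewise periodic configurations whose boundaries are straight except for one parabola. On directed graphs one dimension is enough: global and local halting are undecidable on planar periodic half-strips with one extra vertex at the end. They are also undecidable for doubly periodic unary networks on $\Z^2$ in which a single processor has been replaced.
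\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a countable, locally finite directed multigraph without loops, in which every vertex has an outgoing edge. An undirected edge counts as one edge in each direction. A {\sl configuration} $s:V\to\Z_{\ge0}$ puts $s(v)$ chips on the vertex $v$. A vertex holding at least $\deg^+(v)$ chips is {\sl unstable}, and it {\sl topples} by passing one chip along each of its outgoing edges.

The {\sl sandpile} process topples unstable vertices one at a time, in any order that does not neglect an unstable vertex forever. The standard example is the square lattice $\Z^2$, where a site needs four chips to topple.

\subsection{The abelian property}

The number of times that $v$ topples is the same for every such order. We call it the {\sl odometer} $u(v)\in\Z_{\ge0}\cup\{\infty\}$. Write $m(w,v)$ for the number of edges from $w$ to $v$, and for $g:V\to\Z_{\ge0}\cup\{\infty\}$ put
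\[
\Phi g(v)=\left\lfloor\frac{s(v)+\sum_w m(w,v)\,g(w)}{\deg^+(v)}\right\rfloor .
\]
We need three standard facts \cite{BL,Cairns,FLP}, which are proved in Appendix~\ref{appendix}.

\begin{lemma}\label{basic}
\leavevmode
\begin{itemize}
\item[i)] The odometer satisfies $u=\Phi u$.
\item[ii)] If $\Phi g\le g$, then $u\le g$.
\item[iii)] On $\Z^2$, if every site topples, then every site topples infinitely often.
\end{itemize}
\end{lemma}

For a finite-valued function $g$ on $\Z^2$, the hypothesis of (ii) says that $s+\nabla^2g\le3$, where $\nabla^2g(v)=\sum_{w\sim v}(g(w)-g(v))$.

\subsection{The halting problems were expected to be easy in the plane}

Cairns \cite{Cairns} studied three questions about a sandpile on an infinite graph.

\smallskip
{\it Vertex prediction.} Does a marked vertex topple at least once?

\smallskip
{\it Global halting.} Is the total number of topplings finite?

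\smallskip
{\it Local halting.} Does a marked vertex topple only finitely often?

\smallskip
She proved that all three are undecidable on $\Z^3$, for periodic configurations with finitely many chips added. The proofs build a circuit for a Turing machine, and use the third dimension to let wires cross. On $\Z^2$ there is no crossover gate \cite{GG}.

This led her to two conjectures \cite[Section 2.5]{Cairns}. The first says that halting is decidable for periodic planar sandpiles with finitely many chips added or removed. The second says the same for periodic {\sl unary networks} on $\Z^2$ with finitely many messages added. (A unary network has a finite-state processor at each vertex and only one kind of message. A sandpile is an example.) The reason offered for both is that planarity should restrict the dynamics enough to make them predictable. Lupercio \cite{Lup} has recently proved that vertex prediction is indeed decidable on $\Z^2$, for a periodic configuration with finitely many chips added.

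Behind these conjectures is a more basic question: can a planar sandpile carry out an arbitrary computation? We show that it can, in two different ways, and that no crossover is needed.

\subsection{One parabola is enough on the square lattice}

By Lupercio's theorem, we must leave the periodic-plus-finite class if we want all three problems to be undecidable on $\Z^2$. Call a configuration {\sl piecewise periodic} if its value at $(x,y)$ depends only on the residues of $x$ and $y$ modulo a fixed number, and on the signs of finitely many fixed polynomials in $\Z[x,y]$. The zero sets of these polynomials are its {\sl boundaries}. Such a configuration has a finite description, and a periodic-plus-finite configuration is one with straight boundaries.

Fix an undecidable, computably enumerable set $K\subseteq\Z_{\ge0}$.

\begin{theorem}\label{square}
There are two stable, piecewise periodic configurations $\sigma,\tau$ on $\Z^2$ and a computable sequence of sites $o_n$ with the following properties. The boundaries are straight lines, apart from one parabola and its translate by one unit.
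\begin{itemize}
\item[a)] Add one chip to $\sigma$ at $o_n$. The sandpile halts globally if and only if $n\in K$.
\item[b)] In $\tau$, move one chip from $o_n$ to its eastern neighbour. If $n\in K$, every site topples infinitely often. If $n\notin K$, then $o_n$ never topples and no site topples twice.
\end{itemize}
In particular, vertex prediction, global halting and local halting are all undecidable for piecewise periodic sandpiles on $\Z^2$.
\end{theorem}

The parabola is the same for every $K$. The program is a periodic pattern along two half-lines, and the input is the position of one chip.

\subsection{One extra vertex is enough on a directed strip}

A {\sl half-strip} is a directed multigraph made of copies $G_1,G_2,\dots$ of a finite {\sl cell}, with the same pattern of edges between $G_n$ and $G_{n+1}$ for every $n$, and a finite {\sl cap} joined to $G_1$.

\begin{theorem}\label{strip}
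Global and local halting are undecidable for sandpiles on planar, strongly connected half-strips whose cap is a single vertex. This holds even if the configuration is obtained by adding chips at one vertex to a stable configuration that is the same in every cell.
\end{theorem}

So directed sandpiles have undecidable halting problems already in dimension one. The same construction bears on the second conjecture.

\begin{theorem}\label{unary}
Global and local halting are undecidable for doubly periodic unary networks on $\Z^2$ in which the processor at the origin has been replaced and one message has been added.
\end{theorem}

Replacing a processor amounts to changing its starting state, since the disjoint union of two finite-state machines is a finite-state machine. For a sandpile, changing the starting state at finitely many vertices means adding or removing finitely many chips. Theorem~\ref{unary} shows that the second conjecture is false if a finite perturbation of a unary network is understood in this way.

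\subsection{What is not proved}

We do not refute either conjecture in its literal form. The curve in Theorem~\ref{square} and the special vertex in Theorems~\ref{strip} and~\ref{unary} are used in an essential way. We also do not settle the question of Moore and Nilsson \cite{MN} on the complexity of finite two-dimensional sandpiles. Our simulations are at least exponentially slow, so they give no $\mathbf P$-hardness.

\subsection{Outline of the proofs}

In Section~\ref{mazes} we draw a family of non-crossing paths in $\Z^2$ in two ways, so that each halting problem asks whether a given path is finite. In Section~\ref{machines} the paths spiral around the origin, and each turn applies a nondecreasing function to the radius. Conway's way of encoding a counter machine as a function on the integers is not monotone. We repair it by adding a quadratic term, which is large in size but invisible at the primes that store the counters. Section~\ref{squareproof} finishes the proof of Theorem~\ref{square}.

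Sections~\ref{network} and~\ref{directed} use a different idea. The cap topples some number $t$ of times, and the strip reads the digits of $t$ with two heads moving at different speeds. It returns all the chips that the cap sent out, with a surplus for every place where the digits fail to describe a computation. So the pile can come to rest only when $t$ spells out a complete halting computation.

\subsection{History and sources}

Goles and Margenstern \cite{GM} simulated arbitrary computations by chip-firing on specially constructed infinite graphs. Moore and Nilsson \cite{MN} introduced sandpile wires and proved that finite prediction is $\mathbf P$-complete in dimension three. Later work in two dimensions has concentrated on which neighbourhoods admit a crossover; see \cite{FP,CLP}. On finite directed graphs the halting problem is $\mathbf{NP}$-complete \cite{FL}, even without multiple edges \cite{BDJO}. We know of no earlier undecidability theorem for the sandpile on $\Z^2$, or for sandpiles on a graph of bounded width.

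Several ingredients are borrowed. The paths that resist toppling in Section~\ref{mazes} are infinite versions of Dhar's forbidden subconfigurations \cite{Dhar}. Monotone return maps of planar spirals are used by Asarin, Maler and Pnueli \cite{AMP}, there to prove decidability. The coding by prime factors is due to Minsky \cite{Minsky} and Conway \cite{Conway}. Checking a computation with two reading heads is classical \cite{Rosenberg}, and so is the use of a chain of topplers as a base-$B$ counter. The parallel topplers of Section~\ref{directed} follow Holroyd, Levine and Winkler \cite{HLW}.

\section{Sandpiles give you mazes}\label{mazes}

\subsection{Mazes}

\begin{definition}
A {\sl maze} is a set $H$ of directed edges between nearest neighbours of $\Z^2$ such that at most one edge leaves each vertex, and there is no infinite backward walk $v_0\leftarrow v_1\leftarrow v_2\leftarrow\cdots$.
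\end{definition}

A walk may repeat vertices, so a maze has no directed cycle. The {\sl route} from $v$ is the directed path that starts at $v$ and continues for as long as it can.

\begin{lemma}\label{forest}
Regard a maze $H$ as an undirected graph.
\begin{itemize}
\item[i)] It has no nonempty subgraph with all degrees at least two. In particular it is a forest.
\item[ii)] The component of $v$ is finite if and only if the route from $v$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
In a subgraph as in (i), every vertex would have an incoming edge, and we could walk backward forever.

For (ii), suppose that the route from $v$ ends at $w$. Every edge joins a vertex to the next vertex on its route, so all routes in the component of $v$ end at $w$. The component is therefore a locally finite tree directed toward $w$, with no infinite branch, and it is finite by K\"onig's lemma. The converse is clear.
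\end{proof}

We draw the maze at twice its size. The {\sl drawing} is the set of sites
\[
W=\{2v:v\in\Z^2\}\cup\{v+w:(v,w)\in H\},
\]
and the sites outside $W$ form the {\sl sea}. The subgraph of $\Z^2$ induced by $W$ is exactly $H$ with every edge subdivided, and it inherits the directions and the two defining properties of a maze. A sea site is either the centre of a unit square or the midpoint of an unused edge.

Call $v$ {\sl exposed} if $2v+(1,0)$ is in the sea. The drawing gives two stable configurations:
\[
\sigma=\begin{cases}3&\text{on }W,\\0&\text{on the sea,}\end{cases}
\qquad\qquad
\tau=\begin{cases}1&\text{on }W,\\3&\text{on the sea.}\end{cases}
\]

\subsection{In the first configuration, routes are wires}

\begin{lemma}\label{wire}
Let $v$ be exposed, and add one chip to $\sigma$ at $2v$. The sandpile halts globally if and only if the route from $v$ is finite.
\end{lemma}

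\begin{proof}
Let $A$ be the component of $2v$ in $W$. The site $2v$ topples, and a site with three chips topples if a neighbour does, so all of $A$ topples.

For the reverse bound, we apply Lemma~\ref{basic}(ii) with $g=1_A$. If every site of $A$ topples once, none of them gains chips. The site $2v$ loses at least one, because it has a neighbour in the sea. The other components of $W$ receive nothing. The midpoint of an unused edge receives at most two chips, and the centre of a square receives at most three, because $H$ has no cycle. So the result is stable, and $u=1_A$. Now use Lemma~\ref{forest}(ii).
\end{proof}

\subsection{In the second configuration, infinite routes stop an explosion}

\begin{lemma}\label{sea}
The sea is connected.
\end{lemma}

\begin{proof}
Every sea site is the centre of a square or is adjacent to one. Suppose the centres do not all lie in one component of the sea, and let $F$ be the set of squares whose centres lie in one component. The edges that separate a square in $F$ from a square outside $F$ form a nonempty subset of $H$. Every vertex meets an even number of them, which contradicts Lemma~\ref{forest}(i).
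\end{proof}

\begin{lemma}\label{fuse}
Let $v$ be exposed, and move one chip of $\tau$ from $2v$ to $2v+(1,0)$. If the route from $v$ is infinite, then $2v$ never topples and no site topples twice. If it is finite, then every site topples infinitely often.
\end{lemma}

\begin{proof}
Let $R\subseteq W$ be the drawing of the route from $v$. It is an induced path in $\Z^2$. Its first site $2v$ now has no chips, and its other sites have one each.

Suppose $R$ is infinite, and let $g$ be $0$ on $R$ and $1$ elsewhere. Under these topplings, $2v$ receives three chips and every other site of $R$ receives two. No site outside $R$ gains chips. The only site that starts with four chips is $2v+(1,0)$, and it loses one to $2v$. So the result is stable, and $u\le g$.

Now suppose $R$ is finite, and let $U$ be the set of sites that never topple. The site $2v+(1,0)$ topples, so the whole sea topples by Lemma~\ref{sea}, and $U\subseteq W$. By Lemma~\ref{basic}(i), a site of $U$ that starts with $c$ chips has at most $3-c$ neighbours outside $U$. Hence every site of $U$ other than $2v$ has at least two neighbours in $U$, and $2v$ has at least one if it belongs to $U$.

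At most one edge leaves any site, so every site of $U$ other than $2v$ has an incoming edge from $U$. If we follow such edges backward we must eventually stop, and we can only stop at $2v$. Therefore $U\subseteq R$. If $U$ were nonempty, its last site along $R$ would have at most one neighbour in $U$, and none if that site were $2v$. This is a contradiction. So every site topples, and Lemma~\ref{basic}(iii) applies.
\end{proof}

\section{Building counter machines from mazes}\label{machines}

\subsection{A spiral iterates a nondecreasing function}

Let $\varphi_1,\dots,\varphi_4:\Z_{>0}\to\Z_{>0}$ be nondecreasing and unbounded. Suppose that
\[
T=\varphi_4\circ\varphi_3\circ\varphi_2\circ\varphi_1
\]
satisfies $T(z)>z$ for every $z$, and let $D\subseteq\Z_{>0}$ be a set of {\sl dead ends}.

Let $\rho$ be the counterclockwise quarter turn and let $Q=\{(x,y):x\ge1,\ y\ge0\}$. The four quadrants $\rho^{i-1}Q$ partition $\Z^2\setminus\{0\}$. For $(x,y)\in Q$ and $1\le i\le4$, draw an edge from $\rho^{i-1}(x,y)$ to
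\[
\rho^{i-1}(x,y+1)\quad\text{if }y<\varphi_i(x),\qquad\qquad
\rho^{i-1}(x-1,y)\quad\text{if }y\ge\varphi_i(x).
\]
Then delete the edge leaving $(z,0)$ for each $z\in D$. We call the result a {\sl spiral}. One of its routes is shown in Figure~\ref{spiralfigure}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.42,>=stealth]
\draw[gray!60] (-5.5,0)--(5.5,0) (0,-5.5)--(0,5.5);
\draw[dashed] (0,0)--(2.75,5.5) (0,0)--(-5.5,5.5) (0,0)--(-5.5,-5.5) (0,0)--(5.5,-5.5);
\draw[very thick,->] (1,0)--(1,2)--(-2,2)--(-2,-2)--(2,-2)--(2,4)--(-4,4)--(-4,-4)--(4,-4)--(4,3);
\fill (1,0) circle (0.17) (2,0) circle (0.17) (4,0) circle (0.17);
\end{tikzpicture}
\caption{The route from $(1,0)$ when $\varphi_1(x)=2x$ and the other $\varphi_i$ are the identity. Routes turn left on the dashed curves.}\label{spiralfigure}
\end{figure}

\begin{lemma}\label{spiral}
A spiral is a maze, and each vertex $(z,0)$ with $z\ge1$ is exposed. The route from $(z,0)$ is finite if and only if $T^k(z)\in D$ for some $k\ge0$.
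\end{lemma}

\begin{proof}
If $z\notin D$, the route from $(z,0)$ goes north to $(z,\varphi_1(z))$. Since $\varphi_1$ is nondecreasing, it then goes west all the way to $(0,\varphi_1(z))=\rho(\varphi_1(z),0)$. The same happens in the other quadrants, so the route next meets the positive horizontal axis at $(T(z),0)$. This proves the last claim. No edge runs along that axis, because $\varphi_1>0$, so its vertices are exposed.

It remains to rule out an infinite backward walk. In the coordinates of one quadrant, a backward step either decreases $y$, or increases $x$ to a value with $\varphi_i(x)\le y$. Since $\varphi_i$ is unbounded, only finitely many such steps are possible. The walk can leave the quadrant only from its row $y=0$, into the preceding quadrant. So an infinite backward walk would meet the positive horizontal axis at points $z_0,z_1,\dots$ with $z_k=T(z_{k+1})>z_{k+1}$, which is impossible.
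\end{proof}

\subsection{Counter machines}\label{counter}

A {\sl counter machine} has finitely many counters, which hold nonnegative integers, and a finite list of instructions. One instruction says ``halt.'' Each of the others has one of two forms:
\begin{itemize}
\item add one to counter $i$ and go to instruction $j'$;
\item if counter $i$ is positive, subtract one from it and go to $j'$, and otherwise go to $j''$.
\end{itemize}
For every computably enumerable set $K$ there is a counter machine which, started at instruction $1$ with $n$ in its first counter and zero in the others, halts if and only if $n\in K$ \cite{Minsky}. Fix such a machine.

Choose distinct odd primes $p_i$ for the counters and $\ell_j$ for the instructions, and let $M$ be the product of all of them. A positive integer $z$ {\sl codes} the situation in which the machine is at instruction $j$ with $n_i$ in counter $i$ if
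\[
z=c\,\ell_j\prod_ip_i^{n_i}\qquad\text{with }\gcd(c,M)=1.
\]
The factor $c$ carries no information.

Define a multiplier $a(z)$ as follows. Suppose exactly one of the primes $\ell_j$ divides $z$, and instruction $j$ is not ``halt.'' For an instruction of the first form, let $a(z)=p_i\ell_{j'}/\ell_j$. For one of the second form, let $a(z)=\ell_{j'}/(p_i\ell_j)$ if $p_i\mid z$, and $a(z)=\ell_{j''}/\ell_j$ if not. In all other cases let $a(z)=1$.

Then $a(z)$ depends only on $z\bmod M$. Its numerator and denominator divide $M$, and its denominator divides $z$. If $z$ codes a situation in which the machine has not halted, then $a(z)z$ codes the next situation.

\subsection{A square makes the machine monotone}

Routes cannot cross, so a spiral can only iterate a nondecreasing function, and $z\mapsto a(z)z$ is not one. We iterate a different function. Put
\begin{equation}\label{phis}
\begin{aligned}
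\varphi_1(x)&=2M^3x+Ma(x),&\qquad\varphi_2(x)&=x^2,\\
\varphi_3(x)&=\max\bigl(1,\lfloor x/(4M^4)\rfloor\bigr),&\qquad\varphi_4(x)&=x.
\end{aligned}
\end{equation}
The number $Ma(x)$ is an integer between $1$ and $M^2$, so all four functions are integer-valued, nondecreasing and unbounded.

\begin{lemma}\label{step}
For these functions, $T(z)=M^2z^2+a(z)z>z$. If $z$ codes a situation in which the machine has not halted, then $T(z)$ codes the next one.
\end{lemma}

\begin{proof}
Write $a=a(z)$. We have
\[
\frac{(2M^3z+Ma)^2}{4M^4}=M^2z^2+az+\frac{a^2}{4M^2}.
\]
The first two terms are integers and the last is at most $1/4$, which gives the formula. Next,
\[
T(z)=az\,\bigl(1+Mz\cdot M/a\bigr).
\]
Since $M/a$ is an integer, the second factor is an integer congruent to $1$ modulo $M$. So $T(z)$ codes the same situation as $az$.
\end{proof}

\section{All three problems are undecidable on the square lattice}\label{squareproof}

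\begin{proof}[Proof of Theorem~\ref{square}]
Take the spiral given by \eqref{phis}, and let $D$ be the set of multiples of the prime for the instruction ``halt.'' Let $\sigma$ and $\tau$ be the two configurations made from its drawing. Put $z_n=\ell_1p_1^n$ and $o_n=(2z_n,0)$.

By Lemmas~\ref{spiral} and~\ref{step}, the route from $(z_n,0)$ is finite if and only if $n\in K$. Statement (a) is then Lemma~\ref{wire}, and statement (b) is Lemma~\ref{fuse}.

We must check that the drawing is piecewise periodic. A site with two even coordinates is always in $W$, and a site with two odd coordinates never is. For the midpoint of an edge, membership depends on the quadrants of its endpoints, on the inequalities $y<\varphi_i(x)$ at those endpoints, and, next to the positive horizontal axis, on membership in $D$. For $i\ne2$, all of these conditions are Boolean combinations of linear inequalities and congruences.

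For $i=2$, use the rotated coordinates of the second quadrant. The midpoint $(X,Y)=(2x,2y+1)$ is in $W$ when $y<x^2$, that is, when $2Y<X^2$. The midpoint $(X,Y)=(2x-1,2y)$ is in $W$ when $y\ge x^2$, that is, when $2Y\ge(X+1)^2$. These are the two parabolas in the statement.
\end{proof}

\subsection{The undecidability is not hidden in the description}

First-order arithmetic with squares is itself undecidable, so one might suspect that the difficulty lies in the starting configuration and not in the toppling. It does not. Semenov \cite{Semenov} proved that the first-order theory of the natural numbers with addition and $x\mapsto2^x$ is decidable, and we have the following variant.

\begin{proposition}
Statements {\rm(a)} and {\rm(b)} of Theorem~\ref{square} also hold for a pair of stable configurations that are first-order definable from addition, order and $x\mapsto2^x$.
\end{proposition}

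\begin{proof}
Since $M$ is odd, there is a power of two $b>M^2$ with $b\equiv1\pmod M$. Let $\varphi_2,\varphi_3,\varphi_4$ be the identity, and let
\[
\varphi_1(z)=2a(z)\,\frac{b^z-1}{b-1}.
\]
By the lifting-the-exponent lemma, an odd prime dividing $b-1$ divides $(b^z-1)/(b-1)$ exactly as many times as it divides $z$. So $\varphi_1(z)$ is an integer, and each prime factor of $M$ divides it as many times as it divides $a(z)z$.

When $z$ increases by one, the fraction grows by a factor of more than $M^2$, while $1/M\le a\le M$. So $\varphi_1$ is strictly increasing, and $\varphi_1(1)=2$ gives $\varphi_1(z)>z$. The proof of (a) and (b) now goes through unchanged. On each residue class of $x$ modulo $M$, the condition $y<\varphi_1(x)$ is a linear inequality between $y$ and $b^x$, so the drawing is definable.
\end{proof}

Every first-order question about these two configurations can therefore be decided, while their halting problems cannot.

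\subsection{Straight boundaries lead to Mahler's problem}

We do not know whether the curve can be removed, but the straight case already contains an old open problem. Take $\varphi_1(z)=\lceil3z/2\rceil$, let the other $\varphi_i$ be the identity, and let $D$ be the set of $z\equiv3\pmod4$. The resulting configuration $\sigma$ has straight boundaries.

Mahler \cite{Mahler} asked whether there is a real $\xi>0$ for which every $\xi(3/2)^k$ has fractional part less than $1/2$. He showed that the integer parts would then form an orbit of $\varphi_1$ that avoids $D$. So by Lemmas~\ref{wire} and~\ref{spiral}, if adding a chip to this $\sigma$ at $(2z,0)$ gives a finite avalanche for every $z\ge1$, then no such $\xi$ exists.

\section{A unary network that searches for a halting computation}\label{network}

\subsection{Unary networks}

We describe a unary network by giving, for each directed edge $(v,w)$, the number $f_{vw}(x)$ of messages that $v$ has sent to $w$ once it has processed $x$ messages. Any nondecreasing functions with $f_{vw}(0)=0$ and periodic increments will do, since the processor only has to remember $x$ modulo the period.

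Suppose $s(v)$ messages are added at $v$, and let $r(v)$ be the total number of messages that $v$ ever receives. As in Lemma~\ref{basic}, the function $r$ is the least solution of
\begin{equation}\label{neteq}
r(v)=s(v)+\sum_wf_{wv}(r(w)).
\end{equation}
Global halting asks whether $\sum_vr(v)$ is finite. Local halting asks whether $r$ is finite at the origin.

\subsection{Queue machines and their histories}

A {\sl queue machine} has a finite set $S$ of states, containing a starting state and a different halting state $h$, and a finite alphabet $\Gamma$. Its memory is a queue, which at first holds a single letter. In one step it removes the letter at the front. Depending on that letter and its state, it then appends one or two letters at the back and changes state.

These are the clockwise Turing machines of Neary and Woods \cite{NW}, and it is undecidable whether such a machine reaches $h$. The queue holds the tape of an ordinary Turing machine bent into a circle. A move to the right takes one step, a move to the left takes one trip around the circle, and appending two letters lengthens the tape.

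We pad the machine so that it always appends exactly two letters. Introduce a blank letter $\square$, and add a blank to every one-letter output. When the machine reads a blank, or is in state $h$, it appends $\square\square$ and keeps its state. Write $\delta$ for the padded transition function.

The {\sl history} of the machine is the sequence of pairs $d_n=(s_n,\gamma_n)$, $n\ge1$, in which $d_1$ consists of the starting state and letter, and
\begin{equation}\label{history}
(s_{n+1},\ \gamma_{2n}\gamma_{2n+1})=\delta(s_n,\gamma_n)\qquad\text{for all }n\ge1.
\end{equation}
This recursion determines the sequence uniquely.

\begin{lemma}\label{eventually}
The machine halts if and only if $d_n=(h,\square)$ for all large $n$.
\end{lemma}

\begin{proof}
By induction, after $n-1$ steps the padded machine is in state $s_n$ with queue $\gamma_n\cdots\gamma_{2n-1}$. Until it halts, erasing the blanks gives the queue of the original machine. That queue is never empty, so every step of the original machine is eventually carried out. Thus the machine halts if and only if $s_n=h$ for some $n$. In that case all later states are $h$, and $\gamma_m=\square$ for $m\ge2n$.
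\end{proof}

\subsection{Writing a history as a number}

Identify the pairs in $S\times(\Gamma\cup\{\square\})$ with the digits $0,1,\dots,B-2$, in such a way that $(h,\square)$ is $0$ and the starting pair is $1$. This defines the base $B\ge5$. There will be one more digit, $-1$, which stands for no pair.

For an integer $x\ge0$, put
\[
x'=\left\lfloor\frac{x+1}B\right\rfloor,\qquad
\operatorname{dig}(x)=x-Bx'\in\{-1,0,\dots,B-2\}.
\]
The {\sl digits} of $x$ are $\operatorname{dig}(x),\operatorname{dig}(x'),\operatorname{dig}(x''),\dots$. They are eventually zero, because $x'<x$ for $x>0$. Conversely, any eventually zero sequence $d_1,d_2,\dots$ in $\{0,\dots,B-2\}$ is the digit sequence of $\sum_nd_nB^{n-1}$.

Call $x$ {\sl good} if neither of its first two digits is $-1$, and the state in the second digit is the one to which $\delta$ sends the first digit. Otherwise call it {\sl bad}. The extra digit is there for one reason:
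\begin{equation}\label{carry}
\text{if }(x+1)'\ne x',\text{ then }\operatorname{dig}(x+1)=-1,\text{ so }x+1\text{ is bad.}
\end{equation}

Number the two-letter words over $\Gamma\cup\{\square\}$ from $0$ to $q-1$, with $\square\square$ numbered $0$. For good $x$, let $\alpha(x)$ be the number of the word that $\delta$ appends on the first digit of $x$, and let $\beta(x)$ be the number of the word formed by the letters in the first two digits of $x$. Define
\[
a^\pm(x)=\pm\alpha(x),\quad b^\pm(x)=\mp\beta(x)\quad\text{for good }x,
\qquad a^\pm(x)=b^\pm(x)=q\quad\text{for bad }x.
\]
These four functions have period $B^2$ and vanish at $0$. Finally, put $N=2q$ and
\[
f^\pm(x)=N(x-x')+a^\pm(x),\qquad g^\pm(y)=N(y-y'')+b^\pm(y).
\]

\begin{lemma}\label{monotone}
The functions $f^\pm$ and $g^\pm$ vanish at $0$, are nondecreasing, and have increments of period $B^2$.
\end{lemma}

\begin{proof}
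Only monotonicity needs an argument. Both $a^\pm$ and $b^\pm$ take values in $(-q,q]$. If $(x+1)'=x'$, then $f^\pm(x+1)-f^\pm(x)>N-2q=0$. Otherwise $(x+1)'=x'+1$, and \eqref{carry} shows that the increment is $q-a^\pm(x)\ge0$. The same argument works for $g^\pm$, since $(y+1)''\ne y''$ implies $(y+1)'\ne y'$.
\end{proof}

\subsection{The network}

We place processors on the rows $1$, $0$ and $-1$ of $\Z^2$ as follows, and repeat these rows vertically with period three.

\smallskip
\begin{center}
\begin{tabular}{l|c|l}
vertex & messages received & messages sent\\\hline
(even, $1$) & $x$ & $x$ east, $f^+(x)$ south\\
(odd, $1$) & $x$ & $x'$ east, $f^-(x)$ south\\
(any, $0$) & $z$ & $q\lceil z/q\rceil$ west\\
(even, $-1$) & $y$ & $y$ east, $g^+(y)$ north\\
(odd, $-1$) & $y$ & $y''$ east, $g^-(y)$ north
\end{tabular}
\end{center}
\smallskip

By Lemma~\ref{monotone}, this is a doubly periodic unary network. Now replace the processor at the origin. Put
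\[
\theta(R)=\left\lfloor\frac{R+2NB-1}{2N(B+1)}\right\rfloor .
\]
After receiving $z$ messages, the new processor has sent $Bt$ messages north and $t$ messages south, where $t=\theta(q\lceil z/q\rceil)$. It sends nothing west. Add one message at $(0,1)$. No message can leave the half-strip $\Z_{\ge0}\times\{-1,0,1\}$, so we ignore the rest of the plane.

\subsection{The strip returns a surplus unless it is given a history}

Suppose we make the origin send $Bt$ messages north and $t$ south, regardless of what it receives. The two upper vertices in columns $2n-2$ and $2n-1$ then receive $x_n$ messages each, and the two lower ones receive $y_n$ each, where
\[
x_1=Bt+1,\quad x_{n+1}=x_n',\qquad\quad y_1=t,\quad y_{n+1}=y_n''.
\]
Since $x_2=t$, we have $y_n=x_{2n}$. Both sequences are eventually zero, so we can compute the messages in the middle row from east to west, starting with zeros. We call the resulting finitely supported function the {\sl flow at $t$}. It satisfies \eqref{neteq}, except that the origin may not be obeying its rule.

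Let $R(t)=q\lceil z/q\rceil$, where $z$ is the number of messages that the origin receives in this flow.

\begin{lemma}\label{surplus}
We have $\theta(R(t))\ge t$. Equality holds if and only if the digit sequence of $Bt+1$ is the history of the machine.
\end{lemma}

\begin{proof}
Put
\[
e_n^\pm=\left\lceil\frac{a^\pm(x_n)+b^\pm(y_n)}q\right\rceil,\qquad
E=\sum_{n\ge1}(e_n^++e_n^-).
\]
If $x_n$ or $y_n$ is bad, the numerator is positive for both signs. If both are good, it is $\pm(\alpha(x_n)-\beta(y_n))$, which is greater than $-q$. So $e_n^\pm\ge0$, and both vanish exactly when $x_n$ and $y_n$ are good and $\alpha(x_n)=\beta(y_n)$.

The first two digits of $x_n$ are digits $n$ and $n+1$ of $x_1$. The first two digits of $y_n$ are digits $2n$ and $2n+1$ of $x_1$. So $E=0$ if and only if no digit of $x_1$ is $-1$ and the digits satisfy \eqref{history}. The first digit is $1$, which is the starting pair, so this says that the digits are the history.

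Now consider a middle vertex in column $2n-2$ or $2n-1$. It receives a multiple of $q$ from the east, and $f^\pm(x_n)+g^\pm(y_n)$ from its other two neighbours. Since $q$ divides $N$, rounding up gives the amount from the east plus
\[
N(x_n-x_{n+1})+N(y_n-y_{n+1})+qe_n^\pm .
\]
Summing over all the middle vertices, including the origin, we get
\[
R(t)=2N(x_1+y_1)+qE=2N(B+1)t+2N+qE.
\]
Therefore $\theta(R(t))=t+\bigl\lceil qE/(2N(B+1))\bigr\rceil$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unary}]
Suppose the queue machine halts. By Lemma~\ref{eventually} its history is eventually zero, so it is the digit sequence of $Bt+1$ for some $t\ge0$. By Lemma~\ref{surplus}, the origin obeys its rule in the flow at $t$. That flow is then a finitely supported solution of \eqref{neteq}, and the network halts globally.

Conversely, suppose the origin receives a finite number $z$ of messages, and let $t=\theta(q\lceil z/q\rceil)$. The upper and lower rows receive exactly the amounts in the flow at $t$. The middle row receives at least the amounts in that flow, by induction from east to west, beginning at a column beyond which the flow vanishes. Hence $t\ge\theta(R(t))$. By Lemma~\ref{surplus} the history is a digit sequence, so it is eventually zero and the machine halts.

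Thus the network halts globally if the machine halts, and fails to halt even locally if it does not. The network is computable from the machine, so both problems are undecidable.
\end{proof}

\section{The network is a directed sandpile}\label{directed}

A unary processor may create or destroy messages, while a sandpile conserves chips. The functions $f^\pm$ and $g^\pm$ were chosen so that the network can be rescaled to be conservative.

\subsection{Banks of topplers}

Put $P=B^2$. Let $f$ be one of the four functions in Lemma~\ref{monotone}, and let $X$ and $Z$ be two vertices. A {\sl bank} for $f$ from $X$ to $Z$ is built as follows. For each $j\in\{0,\dots,P-1\}$ whose increment $w_j=f(j+1)-f(j)$ is positive, add a vertex with $w_j$ edges from $X$, with $Pw_j$ edges to $Z$, and with $(P-1-j)w_j$ chips.

If $X$ topples $x$ times, then by Lemma~\ref{basic}(i) this vertex topples
\[
\left\lfloor\frac{x+P-1-j}P\right\rfloor=\#\{i:0\le i<x,\ i\equiv j\!\!\pmod P\}
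\]
times. The increments of $f$ have period $P$, so the bank delivers exactly $Pf(x)$ chips to $Z$. It contributes $\sum_jw_j=f(P)$ edges to the out-degree of $X$. Note that
\[
f^\pm(P)=N(P-B),\qquad g^\pm(P)=N(P-1).
\]

\subsection{The half-strip}

The cap is a vertex $C$. Cell $n$ contains vertices $X_n$, $Y_n$, $Z_n^+$, $Z_n^-$ and four banks. The edges and chips are as follows, where $Z_0^-$ means $C$.

\smallskip
\begin{center}
\begin{tabular}{c|l|c}
vertex & outgoing edges & chips\\\hline
$C$ & $2NPB$ to $X_1$, and $2NP$ to $Y_1$ & $2NPB-1$\\
$X_n$ & $2NB$ to $X_{n+1}$, and banks for $f^\pm$ to $Z_n^\pm$ & $2NB$\\
$Y_n$ & $2N$ to $Y_{n+1}$, and banks for $g^\pm$ to $Z_n^\pm$ & $2N(B+1)$\\
$Z_n^-$ & $qP$ to $Z_n^+$ & $qP-1$\\
$Z_n^+$ & $qP$ to $Z_{n-1}^-$ & $qP-1$
\end{tabular}
\end{center}
\smallskip

Both $X_n$ and $Y_n$ have out-degree $2NP$, and the configuration is stable. The graph is strongly connected. It is planar by Figure~\ref{stripfigure}, since a bank consists of parallel paths of length two. We start the sandpile by adding $2NP$ chips at $X_1$.

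\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=2pt}]
\node (C) at (0,0) {$C$};
\foreach \n/\c in {1/2.4,2/5.6,3/8.8}{
  \node (X\n) at (\c,1.3) {$X_{\n}$};
  \node (Y\n) at (\c,-1.3) {$Y_{\n}$};
  \node (P\n) at (\c-0.8,0) {$Z_{\n}^+$};
  \node (Q\n) at (\c+0.8,0) {$Z_{\n}^-$};
  \draw[->,double] (X\n)--(P\n);
  \draw[->,double] (X\n)--(Q\n);
  \draw[->,double] (Y\n)--(P\n);
  \draw[->,double] (Y\n)--(Q\n);
  \draw[->] (Q\n)--(P\n);
}
\draw[->] (C) to[bend left=20] (X1);
\draw[->] (C) to[bend right=20] (Y1);
\draw[->] (X1)--(X2); \draw[->] (X2)--(X3); \draw[->] (X3)--(10.8,1.3);
\draw[->] (Y1)--(Y2); \draw[->] (Y2)--(Y3); \draw[->] (Y3)--(10.8,-1.3);
\draw[->] (10.8,0)--(Q3); \draw[->] (P3)--(Q2); \draw[->] (P2)--(Q1); \draw[->] (P1)--(C);
\end{tikzpicture}
\caption{The half-strip. A single arrow is a bundle of parallel edges, and a double arrow is a bank.}\label{stripfigure}
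\end{figure}

\begin{proof}[Proof of Theorem~\ref{strip}]
Suppose $C$ topples $t$ times, and solve the equation $u=\Phi u$ at the other vertices. The vertex $X_1$ topples $Bt+1$ times, and $Y_1$ topples $t$ times. If $X_n$ topples $x$ times and $Y_n$ topples $y$ times, then $X_{n+1}$ and $Y_{n+1}$ topple
\[
\left\lfloor\frac{2NB(x+1)}{2NP}\right\rfloor=x'
\qquad\text{and}\qquad
\left\lfloor\frac{2N(y+B+1)}{2NP}\right\rfloor=y''
\]
times. So these counts are the numbers $x_n$ and $y_n$ of Section~\ref{network}, and the banks deliver $Pf^\pm(x_n)+Pg^\pm(y_n)$ chips to $Z_n^\pm$.

A vertex $Z_n^\pm$ that receives $Pz$ chips topples $\lceil z/q\rceil$ times and passes on $Pq\lceil z/q\rceil$ chips. Starting with zeros far to the east, we obtain a finitely supported function $u_t$ that satisfies $u_t=\Phi u_t$ away from $C$ and has $u_t(C)=t$. In it, the middle row carries $P$ times the flow at $t$, and returns $PR(t)$ chips to the cap. Therefore
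\[
\Phi u_t(C)=\left\lfloor\frac{2NPB-1+PR(t)}{2NP(B+1)}\right\rfloor=\theta(R(t)).
\]

If the queue machine halts, then Lemmas~\ref{eventually} and~\ref{surplus} give a $t$ with $\Phi u_t=u_t$. By Lemma~\ref{basic}(ii), the sandpile halts globally.

Conversely, suppose $u(C)=t$ is finite. Then $u=u_t$ on the vertices $X_n$, $Y_n$ and the banks, and $u\ge u_t$ on the middle row, by induction from east to west. So $t=\Phi u(C)\ge\theta(R(t))$, and the same two lemmas show that the machine halts. Hence global halting, and local halting at $C$, are both equivalent to the halting of the machine.
\end{proof}

The multiple edges are not needed. If we subdivide every edge by a new vertex with no chips, we get a simple planar half-strip with a finite cap, on which the old vertices have the same odometer.

\smallskip
\emph{Open problems.} Are the three halting problems decidable on $\Z^2$ for piecewise periodic configurations with straight boundaries? Can the special processor in Theorem~\ref{unary} be imitated by finitely many added messages? Our construction needs a place where an unbounded number of returning messages is sent out again, and we do not see how to make one in a network that is the same everywhere.

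\appendix

\section{Elementary properties of sandpiles}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{basic}]
Fix an order of topplings that neglects no unstable vertex forever, and let $u$ count the topplings in it. The vertex $v$ has $s(v)+\sum_wm(w,v)u(w)$ chips at its disposal over the whole process, and each toppling uses $\deg^+(v)$ of them. So $u\le\Phi u$. If $u(v)<\Phi u(v)$, then $v$ would be unstable at some time after its last toppling, which is not allowed. This proves (i).

For (ii), suppose that some vertex $v$ is the first to be toppled more than $g(v)$ times. Just before that toppling, every $w$ has toppled at most $g(w)$ times, and $v$ has had enough chips to topple $g(v)+1$ times. So $\Phi g(v)\ge g(v)+1$, a contradiction. Applying (i) and (ii) to two different orders shows that $u$ does not depend on the order. The same arguments apply to \eqref{neteq}, with messages received in place of topplings.

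For (iii), part (i) shows that a neighbour of a site with infinite odometer also has infinite odometer. So if the conclusion fails, $u$ is finite everywhere and $s+\nabla^2u\le3$. If every site topples, then $u-1$ is nonnegative and has the same Laplacian. Part (ii) then gives $u\le u-1$, which is absurd.
\end{proof}

\end{document}
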